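\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}

\def\E{{\bf E}}
\def\PP{\mathbb{P}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\1{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Exact envelopes of polynomial decay]
{Exact envelopes of polynomial decay in a nonlinear stochastic difference
equation with noise of finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the decay of solutions of
\[
x_{n+1}=x_n\bigl(1+f(x_n)+g(x_n)\xi_{n+1}\bigr),\quad n=0,1,\dots,
\]
where $g^2(u)\sim a|u|^\mu$ and $f(u)/g^2(u)\to L<1/2$ as $u\to0$. Appleby,
Berkolaiko and Rodkina showed, for noises with all moments, that $n|x_n|^\mu$
oscillates between $0$ and $\infty$.

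We find the size of these oscillations for noises with only a second moment.
With no further condition on $f$ and $g$, the lower envelope of $n|x_n|^\mu$
is $2/(a\mu^2\ln\ln n)$ and the upper one is $(\ln n)^{\mu/(1-2L)+o(1)}$. Under
a weak regularity condition, whose error term is optimal, we obtain necessary
and sufficient series tests for both envelopes. We determine exactly for which
i.i.d.\ noises these tests agree with the Gaussian ones.

With slightly more than two moments we also treat the critical value $L=1/2$,
where a polynomial rate of decay need not exist.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this paper is the almost sure rate of decay in the equation
\begin{equation}\label{eq:main}
x_{n+1}=x_n\bigl(1+f(x_n)+g(x_n)\xi_{n+1}\bigr),\quad n=0,1,\dots,
\quad x_0\in\mathbb R,
\end{equation}
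where $\xi_n$ are independent random variables with mean zero and variance one.
With $hf$ and $\sqrt h\,g$ in place of $f$ and $g$, this is the Euler scheme for
$dX=X(f(X)\,dt+g(X)\,dW)$. We absorb $h$ in the coefficients and do not need it
to be small. We consider the regime in which the noise is significant,
\begin{equation}\label{eq:fg}
g^2(u)\sim a|u|^\mu,\qquad \frac{f(u)}{g^2(u)}\to L\qquad\text{as }u\to0,
\end{equation}
and throughout the paper we write
\[
\alpha=\frac{a\mu^2}{2},\qquad \nu=\frac{1-2L}{\mu}.
\]

For $L<1/2$, Appleby, Berkolaiko and Rodkina \cite{ABR} proved that decaying
solutions satisfy $\ln|x_n|/\ln n\to-1/\mu$. Their main result in this regime
\cite[Section 6]{ABR} is that the power law is never exact:
\begin{equation}\label{eq:ABR}
\liminf_{n\to\infty}n|x_n|^\mu=0,\qquad\limsup_{n\to\infty}n|x_n|^\mu=\infty .
\end{equation}
It assumes that all moments of $\xi_n$ are bounded, that $f$ is asymptotic to a
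power, and that $g(u)u^{-\mu/2}$ converges at a power rate.

We remove these three hypotheses and replace \eqref{eq:ABR} by
\[
\liminf_{n\to\infty}\,(n\ln\ln n)|x_n|^\mu=\frac1\alpha,\qquad
\limsup_{n\to\infty}\frac{\ln(n|x_n|^\mu)}{\ln\ln n}=\frac1\nu
\]
(Theorem~\ref{thm:env}). We then decide exactly which monotone boundaries are
crossed infinitely often (Theorem~\ref{thm:test}). The answer is given by two
series whose parameters involve the truncated variance of the noise. For i.i.d.\
noise the truncation can be ignored in both series if and only if
$\E[\xi^2;\xi^2>q]=O(1/\ln\ln q)$ (Theorem~\ref{thm:univ}). The value $L=1/2$
lies between the stability and instability theorems of \cite{ABR}, and is the
subject of Theorem~\ref{thm:crit}. We do not revisit the regime
$f/g^2\to-\infty$, for which \cite{ABR} gives an exact rate.

Our results should also be compared with the work on Lamperti's problem
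\cite{Lam,MPW,DKW}, since, apart from rare large steps, $|x_n|^{-\mu/2}$ has drift of order $1/y$ at the
point $y$. Its continuous model is a Bessel process of dimension $2+2\nu$, for
which the tests of Kolmogorov and of Dvoretzky and Erd\H os \cite{DE} are
classical. Cs\'aki, F\"oldes and R\'ev\'esz \cite[Theorem 6.1]{CFR} transferred
both tests to nearest neighbour walks with drift $c/y+O(y^{-1-\epsilon})$; for
an earlier law of the iterated logarithm see \cite{BRS}. For more general jumps,
Menshikov, Vachkovskaia and Wade \cite{MVW} obtained envelopes up to powers of
the logarithm. Recently Popov \cite{Pop} proved an integral test for the future
minimum of a process whose return probabilities decay very slowly, for instance
logarithmically. That test overlaps with Theorem~\ref{thm:crit}\,b), but its
hypothesis excludes the polynomial return probabilities which occur for $L<1/2$.
To our knowledge, the two exact tests were not known for Lamperti processes with
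general jumps of finite variance. For sums of i.i.d.\ variables, the role of the
truncated variance and of the order $1/\ln\ln$ was found by Feller \cite{Fel};
see Einmahl \cite{Ein1,Ein2}.

We use Lyapunov functions rather than strong approximation, and borrow three
ideas. The exponential functions of Section~\ref{sec:lower} are versions of the
Gaussian mixture martingales of Robbins and Siegmund \cite{RS}. Differences of
exponential martingales were used for the divergent half of an integral test by
Sasai, Miyabe and Takemura \cite{SMT}. Perturbed scale functions, as in
Section~\ref{sec:upper}, are used systematically in \cite{DKW}, and the
stability criterion in Theorem~\ref{thm:crit} is a version of the transience
criteria given there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary Definitions and Facts}

Let $\F_n=\sigma\{\xi_1,\dots,\xi_n\}$ and $\E_n=\E[\,\cdot\,|\F_n]$. The initial
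value $x_0$ is nonrandom. We write ``a.s.'' for ``almost surely'' and ``i.o.''
for ``infinitely often''. Positive constants $c,C$ may change from line to line,
and $A\asymp B$ means $cB\le A\le CB$. All series are summed over sufficiently
large indices. We set
\[
\Omega_0=\{x_n\to0\text{ and }x_n\ne0\text{ for all }n\},\qquad
\Omega_+=\Omega_0\cap\{x_n>0\text{ eventually}\}.
\]
The sequence $-x_n$ solves \eqref{eq:main} with coefficients $f(-u)$, $g(-u)$.
Hence every statement about positive solutions has a counterpart for negative
ones.

We use the following standard facts \cite{Shi}. A non-negative supermartingale
$Z_n$ converges a.s.\ and satisfies the maximal inequality
$\PP(\sup_{n\ge\tau}Z_n\ge z\,|\,\F_\tau)\le Z_\tau/z$ on $\{\tau<\infty\}$, for
every stopping time $\tau$. By L\'evy's zero-one law, $\PP(A|\F_n)\to\1_A$ a.s.\
for $A\in\sigma\{\xi_1,\xi_2,\dots\}$. The next lemma collects consequences of
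the theorems of Karamata and Potter \cite[Section 1.5]{BGT}.

\begin{lemma}\label{lem:rv}
Let $\lambda$ be continuous on $[c,\infty)$, $c>0$, with $\lambda(q)\to\nu\ge0$.
Put $\rho(q)=q^{-1}\exp(-\int_c^q\lambda(r)\,dr/r)$, and suppose that
$S(q)=\int_q^\infty\rho(r)\,dr$ is finite. Then $\rho$ and $S$ are regularly
varying with indices $-1-\nu$ and $-\nu$, and $\sum_{n\ge t}\rho(n)\asymp S(t)$.
For every $\gamma'>\nu$,
\[
S(q)\le CS(t)\bigl(1+(t/q)^{\gamma'}\bigr),\qquad q,t\ge c .
\]
If $\nu>0$, then $S$ is always finite and $S(q)\asymp q\rho(q)$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact Envelopes of Decay}

The following assumption is in force throughout.

\begin{assumption}\label{ass:basic}
The functions $f,g$ are Borel and satisfy \eqref{eq:fg} with $a,\mu>0$ and
$-\infty<L\le1/2$. The variables $\xi_n$ are independent, $\E\xi_n=0$,
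$\E\xi_n^2=1$, and there is a random variable $\bar\xi\ge0$ with
$\E\bar\xi^2<\infty$ such that $\PP(|\xi_n|>t)\le\PP(\bar\xi>t)$ for all $n,t$.
\end{assumption}

It allows every standardized i.i.d.\ noise of finite variance. It also allows
every independent standardized noise with bounded moments of some order greater
than two, and so all the noises of \cite{ABR}.

\subsection{Main Results}

\begin{theorem}\label{thm:env}
Let $L<1/2$. Then $\PP(\Omega_0)\to1$ as $x_0\to0$, $x_0\neq0$. For every $x_0$,
a.s.\ on $\Omega_0$, the sign of $x_n$ is eventually constant and
\begin{align}
\liminf_{n\to\infty}\,(n\ln\ln n)|x_n|^\mu&=\frac{2}{a\mu^2},\label{eq:lil}\\
\limsup_{n\to\infty}\frac{\ln(n|x_n|^\mu)}{\ln\ln n}&=\frac{\mu}{1-2L}.
\label{eq:exp}
\end{align}
\end{theorem}

Finer statements depend on the way in which the limits \eqref{eq:fg} are
approached. Let
\[
v_n(q)=\E[\xi_{n+1}^2;\ \xi_{n+1}^2\le q].
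\]

\begin{assumption}\label{ass:reg}
There are functions $\wt\alpha,\wt\nu$ of bounded variation near $+\infty$ such
that, with $u=q^{-1/\mu}$, as $q\to\infty$ and uniformly in $n$,
\begin{align*}
\frac{\mu^2}2\,q\,g^2(u)v_n(q)&=\wt\alpha(q)+O\Bigl(\frac1{\ln\ln q}\Bigr),\\
\frac1\mu\Bigl(1-\frac{2f(u)}{g^2(u)v_n(q)}\Bigr)
&=\wt\nu(q)+O\Bigl(\frac1{\ln\ln q}\Bigr).
\end{align*}
\end{assumption}

Necessarily $\wt\alpha(q)\to\alpha$ and $\wt\nu(q)\to\nu$. Since $v_n$ is
monotone, Assumption~\ref{ass:reg} holds for \emph{every} i.i.d.\ noise as soon
as $g^2(u)/u^\mu$ and $f(u)/g^2(u)$ are within $O(1/\ln\ln(1/u))$ of functions of
bounded variation near $0+$.

\begin{theorem}\label{thm:test}
Let $L<1/2$, let Assumption~\ref{ass:reg} hold, and let $\psi_n>0$ be nonrandom.
\begin{enumerate}
\item[a)] If $\psi_n/n$ is non-increasing and tends to zero, then a.s.\ on
$\Omega_+$
\[
nx_n^\mu>\psi_n\ \text{ i.o.}\quad\Longleftrightarrow\quad
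\sum_n\frac1n\,\psi_n^{-\wt\nu(n)}=\infty .
\]
\item[b)] If $\psi_n$ is non-decreasing, then a.s.\ on $\Omega_+$
\[
nx_n^\mu<\frac1{\psi_n}\ \text{ i.o.}\quad\Longleftrightarrow\quad
\sum_n\frac1n\,\psi_n^{1+\wt\nu(n)}e^{-\psi_n/\wt\alpha(n)}=\infty .
\]
\end{enumerate}
\end{theorem}

For pure powers and Gaussian noise one can take $\wt\alpha\equiv\alpha$ and
$\wt\nu\equiv\nu$. We call the resulting tests \emph{Gaussian}. They say, for
example, that the inequalities
\[
\frac1{\alpha\,(\ln\ln n+c_1\ln\ln\ln n)}\le nx_n^\mu\le
\bigl(\ln n\,(\ln\ln n)^{c_2}\bigr)^{1/\nu}
\]
hold eventually if and only if $c_1>2+\nu$ and $c_2>1$.

\begin{theorem}\label{thm:univ}
Let $L<1/2$, let $\xi_n$ be i.i.d., and let $\PP(\Omega_+)>0$. Suppose that
$g^2(u)/u^\mu-a$ and $f(u)/g^2(u)-L$ are $O(1/\ln\ln(1/u))$ as $u\to0+$. The
Gaussian test b) is correct for all its admissible sequences $\psi_n$ if and only
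if
\begin{equation}\label{eq:feller}
\E[\xi_1^2;\ \xi_1^2>q]=O(1/\ln\ln q),\qquad q\to\infty .
\end{equation}
The Gaussian test a) is correct for all its admissible sequences if and only if
\eqref{eq:feller} holds or $L=0$.
\end{theorem}

At $L=1/2$ the upper envelope is governed by the scale function
\[
s(u)=\int_0^u\exp\Bigl(\int_v^{u_0}\frac{2f(w)}{w\,g^2(w)}\,dw\Bigr)dv,
\qquad 0<u\le u_0,
\]
where $u_0>0$ is small and fixed.

\begin{theorem}\label{thm:crit}
Let $L=1/2$ and $\E\bar\xi^{2+2\theta}<\infty$ for some $\theta>0$. Then a.s.\ on
$\Omega_0$ the sign of $x_n$ is eventually constant and \eqref{eq:lil} holds.
Under Assumption~\ref{ass:reg}, Theorem~\ref{thm:test}\,b) holds as well.

If the oscillations of $f/g^2$ on the intervals $[2^{-k-1},2^{-k}]$ are summable,
then the following is true, with or without Assumption~\ref{ass:reg}.
\begin{enumerate}
\item[a)] If $s\equiv\infty$, then $\PP(\Omega_+)=0$ for all $x_0$. If $s$ is
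finite, then $\PP(\Omega_+)\to1$ as $x_0\to0+$.
\item[b)] If $s$ is finite and $u_n>0$ is nonrandom with $u_n\downarrow0$, then
a.s.\ on $\Omega_+$
\[
x_n>u_n\ \text{ i.o.}\quad\Longleftrightarrow\quad
\sum_n\frac{s(n^{-1/\mu})-s((n+1)^{-1/\mu})}{s(u_n)}=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $2f(u)/g^2(u)=1-c/\ln(1/u)$. Then $s$ is finite if and only if $c>1$, and in
that case $s(u)\asymp(\ln(1/u))^{1-c}$. The series in b) diverges for every power
$u_n=n^{-\epsilon}$. Hence a.s.\ on $\Omega_+$ the ratio $\ln x_n/\ln n$ has upper
limit $0$ and, by \eqref{eq:lil}, lower limit $-1/\mu$.
\end{remark}

Section~\ref{sec:sharp} shows that the error term in Assumption~\ref{ass:reg}
cannot be enlarged, and that Theorem~\ref{thm:crit} is false with $\theta=0$.

\subsection{Main Construction and an Outline of the Proofs}

We study $x_n^{-\mu}$ after deleting the large values of the noise. Take a small
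$\kappa\in(0,1)$, a large $q_0$, an initial time $n_0\ge0$ and a nonrandom
$Q_{n_0}\ge q_0$. Writing $q=Q_n$ and $u=q^{-1/\mu}$, define
\[
Q_{n+1}=q\,(1+w)^{-\mu},\qquad w=f(u)+g(u)\hat\xi,\qquad
\hat\xi=\xi_{n+1}\1\{\xi_{n+1}^2\le\kappa q\},
\]
until the time $\zeta=\inf\{n:Q_n<q_0\}$. From time $\zeta$ on, $Q_n$ is kept
constant. We call $Q_n$ the \emph{truncated process} and put
\[
\Delta_n=Q_{n+1}-Q_n,\qquad \beta_n=\E_n\Delta_n,\qquad
\alpha_n=\frac{\E_n\Delta_n^2}{2Q_n}.
\]
All one-step estimates below are made on $\{n<\zeta\}$, with $q=Q_n$. Since
$|w|\le2\sqrt{a\kappa}$ for large $q$, we can fix $\kappa$ so that $1+w>0$ and
\begin{equation}\label{eq:jump}
|\Delta_n|\le q/40 .
\end{equation}
In particular, each $Q_n$ is a bounded random variable.

Let
\[
\delta_0(q)=q^{-1}+\E\min\bigl(\bar\xi^3q^{-1/2},\ \bar\xi q^{1/2}\bigr),
\qquad I_k=[2^k,2^{k+1}].
\]
Summing two geometric series gives
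$\sum_k\sup_{I_k}\delta_0\le C(1+\E\bar\xi^2)<\infty$. The minimum above is an
increasing function of $\bar\xi$, so stochastic domination gives
\[
q^{1/2}|\E_n\hat\xi|+|\E_n\hat\xi^2-v_n(q)|+q^{-1/2}\E_n|\hat\xi|^3
\le C\delta_0(q).
\]
As $f(u)$ and $g^2(u)$ are $O(1/q)$, the quantities $\E_nw-f(u)$,
$\E_nw^2-g^2(u)v_n(q)$ and $\E_n|w|^3$ are all $O(\delta_0(q)/q)$. From
$\Delta_n=q\bigl(-\mu w+\frac12\mu(\mu+1)w^2+O(|w|^3)\bigr)$ we now get
\begin{equation}\label{eq:mom}
\begin{split}
\alpha_n&=\tfrac12\mu^2q\,g^2(u)v_n(q)+O(\delta_0(q)),\\
\beta_n&=\tfrac12\mu(\mu+1)q\,g^2(u)v_n(q)-\mu qf(u)+O(\delta_0(q)),\\
\E_n|\Delta_n|^3&\le C\delta_0(q)q^2 .
\end{split}
\end{equation}

Next we collect all summable errors in one function. When
Assumption~\ref{ass:reg} is not imposed, we set $\wt\alpha\equiv\alpha$ and
$\wt\nu\equiv\nu$. Let $\wt\beta=(1+\wt\nu)\wt\alpha$ and $\beta=(1+\nu)\alpha$.
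Choose a summable sequence $\omega_k\ge k^{-2}$ which, for large $k$, dominates
$\sup_{I_k}\delta_0$ and the oscillations of $\wt\alpha,\wt\beta,\wt\nu$ on $I_k$.
For parts a) and b) of Theorem~\ref{thm:crit}, let it also dominate
$2^{-k\theta}$ and the oscillation on $I_k$ of
\[
\nu^*(q)=\frac1\mu\Bigl(1-\frac{2f(q^{-1/\mu})}{g^2(q^{-1/\mu})}\Bigr).
\]
Let $\eta=\min(1/4,\nu/2)$ if $\nu>0$, and $\eta=1/4$ if $\nu=0$. Define
\[
d(r,q)=\max(r/q,\,q/r)^\eta,\qquad
\delta(q)=\sum_{k\ge1}\frac{\omega_k}{d(2^k,q)} .
\]
Then $\delta(r)\le\delta(q)d(r,q)$. For large $q$ we have
$\delta_0(q)\le2\delta(q)$, $\delta(q)\ge c(\ln q)^{-2}$, and
\begin{equation}\label{eq:dsum}
\sum_k\delta(2^k)<\infty,\qquad\sum_n\frac{\delta(n)}n<\infty,\qquad
\int^\infty\frac{\delta(q)}q\,dq<\infty .
\end{equation}
If $I_k$ meets the interval between $r$ and $q$, then $d(2^k,q)\le2d(r,q)$.
Therefore each of the functions $\phi=\wt\alpha,\wt\beta,\wt\nu$ (and $\nu^*$,
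when it is used) satisfies, for large $r$ and $q$,
\begin{equation}\label{eq:osc}
|\phi(r)-\phi(q)|\le2\delta(q)d(r,q).
\end{equation}
Finally, $v_n(q)\to1$ uniformly in $n$. So \eqref{eq:mom} provides a nonrandom
function $\e(q)\downarrow0$ such that
\begin{equation}\label{eq:char}
|\alpha_n-\wt\alpha(q)|+|\beta_n-\wt\beta(q)|\le\e(q)+C\delta(q),\qquad
\E_n|\Delta_n|^3\le C\delta(q)q^2 .
\end{equation}
Under Assumption~\ref{ass:reg} we take $\e(q)=C/\ln\ln q$. None of the constants
so far depends on $q_0$, $n_0$ or $Q_{n_0}$, and we increase $q_0$ whenever
necessary.

\begin{remark}{\bf (Outline of the proofs).}
Section~\ref{sec:ito} reduces everything to the behaviour of $Q_n$ on
$\{\zeta=\infty\}$. Large values of $Q_n$ give the lower envelope of $x_n$
(Section~\ref{sec:lower}), and small values give the upper one
(Section~\ref{sec:upper}). In both cases we prove the divergent half of the test
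in the same way. If the first crossing time $\tau$ is infinite with positive
probability, we bound the terms of the series by expectations of functions of
$\tau$ whose sum is bounded. The analysis of $Q_n$ uses only \eqref{eq:jump} and
the estimates of conditional moments, and not the Markov property.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discretized It\^o formula and removal of the truncation}
\label{sec:ito}

Let $F(t,q)$ be twice continuously differentiable, with $F_{qq}$ locally
Lipschitz in $q$. Taylor's formula, \eqref{eq:jump} and \eqref{eq:char} give
\begin{equation}\label{eq:ito}
\begin{split}
&\E_nF(n+1,Q_{n+1})-F(n,q)
=\bigl(F_t+\beta_nF_q+\alpha_nqF_{qq}\bigr)(n+1,q)+R_n,\\
&|R_n|\le C\delta(q)q^2\operatorname*{ess\,sup}_{|r-q|\le q/40}|F_{qqq}(n+1,r)|
+\sup_{n\le t\le n+1}|F_{tt}(t,q)| .
\end{split}
\end{equation}
If $\nu>0$, put $\theta=0$ and fix $\gamma$ with $\max(1,\nu)<\gamma<1+\nu$. If
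$\nu=0$, take $\theta$ from Theorem~\ref{thm:crit} and put $\gamma=1/2$.

\begin{lemma}\label{lem:small}
For all large $q_0$, all $N>n_0$ and all $R>0$,
\begin{gather}
\PP(Q_N\le R,\ N<\zeta)\le C\Bigl(\frac R{N-n_0}\Bigr)^\gamma,\label{eq:small}\\
\G(R):=\sum_{n\ge n_0}\PP(Q_n\le R,\ n<\zeta)\le CR^{1+\theta},\label{eq:green}
\end{gather}
where $C$ does not depend on $q_0$, $n_0$ or $Q_{n_0}$.
\end{lemma}

\begin{proof}
Both left sides vanish for $R<q_0$, so let $R\ge q_0$. For a large constant $\ell$
put $M=(\ell+1)\alpha$ and $B=(1+\nu)\ell/(\ell+1)$. For $t\le N$ let
\[
V(t,q)=z^{-\gamma}\Bigl(1+\frac q{Mz}\Bigr)^{-\ell},\qquad z=N+R-t .
\]
With $y=q/(Mz+q)$ we have
\[
V_t=\frac Vz(\gamma-\ell y),\qquad \beta V_q=-\frac VzB(1-y),\qquad
\alpha qV_{qq}=\frac Vz\,\ell y(1-y).
\]
The sum of these three terms is
\[
\frac Vz(\gamma-B+By-\ell y^2)\le\frac Vz\Bigl(\gamma-B+\frac{B^2}{4\ell}\Bigr).
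\]
Fix $\ell$ so large that the last bracket is negative. Each of $|V_q|$,
$q|V_{qq}|$, $q^2|V_{qqq}|$ and $z|V_{tt}|$ is at most $CV/z$, and $V$ changes by
a bounded factor over the ranges in \eqref{eq:ito}. Since $q,z\ge q_0$, both
$R_n$ and the effect of replacing $\alpha,\beta$ by $\alpha_n,\beta_n$ are
$o(1)V/z$ as $q_0\to\infty$. Thus $V(n\wedge\zeta,Q_n)$, $n_0\le n\le N$, is a
positive supermartingale. It starts below $(N-n_0)^{-\gamma}$, and
$V(N,q)\ge cR^{-\gamma}$ for $q\le R$. This proves \eqref{eq:small}.

If $\nu>0$, then $\gamma>1$ and
$\G(R)\le1+C\sum_{j\ge1}\min(1,(R/j)^\gamma)\le CR$. If $\nu=0$, then
$\beta=\alpha$, and for large $q_0$ formula \eqref{eq:ito} gives
\[
\E_nQ_{n+1}^{-\theta}-q^{-\theta}\ge\tfrac12\alpha\theta^2q^{-1-\theta}.
\]
As $0<Q_n^{-\theta}\le1$, we get $\E\sum_{n<\zeta}Q_n^{-1-\theta}\le C$, and
\eqref{eq:green} follows.
\end{proof}

\begin{lemma}\label{lem:trunc}
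There is a function $\chi(q_0)$, tending to zero as $q_0\to\infty$, such that for
all initial data
\begin{equation}\label{eq:chi}
\PP(\xi_{n+1}^2>\kappa Q_n\text{ for some }n_0\le n<\zeta)\le\chi(q_0).
\end{equation}
Almost surely on $\Omega_0$ the sign of $x_n$ is eventually constant. Almost
surely on $\Omega_+$ there is $n_0$ such that $x_n^{-\mu}$, $n\ge n_0$, coincides
with the truncated process started at $x_{n_0}^{-\mu}$, and $\zeta=\infty$ for this
process.
\end{lemma}

\begin{proof}
Take $\bar\xi$ independent of the noise. Since $\xi_{n+1}$ is independent of
$\F_n$, the probability in \eqref{eq:chi} is at most
\[
\sum_{n\ge n_0}\PP(\bar\xi^2>\kappa Q_n,\ n<\zeta)\le\E\,\G(\bar\xi^2/\kappa)
\le C\,\E[\bar\xi^{2+2\theta};\ \bar\xi^2\ge\kappa q_0]=:\chi(q_0).
\]
Choose $q_0$ so that $\chi(q_0)\le1/2$ both for \eqref{eq:main} and for the
equation satisfied by $-x_n$. Let
\[
E_m=\{0<|x_n|^\mu\le1/q_0\text{ for all }n\ge m\}\cap
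\{\xi_{n+1}^2>\kappa|x_n|^{-\mu}\text{ i.o.}\}.
\]
On $E_m$, from any time $n_0\ge m$ until the next deleted value of the noise,
$x_n$ keeps its sign and $|x_n|^{-\mu}$ follows the corresponding truncated
process. Hence $\PP(E_m|\F_{n_0})\le1/2$ for all $n_0\ge m$. By L\'evy's zero-one
law $\PP(E_m)=0$ for every $m$, which proves the remaining assertions.
\end{proof}

Conditioning on $\F_{n_0}$ and taking a union over $n_0$, we see that it suffices
to prove the envelope statements for $Q_n$, a.s.\ on $\{\zeta=\infty\}$, for fixed
initial data. From now on constants may depend on these data and on $q_0$. By
\eqref{eq:green}, $Q_n\to\infty$ a.s.\ on $\{\zeta=\infty\}$. The boundedness of
$\beta_n$ and integration of \eqref{eq:small} give, for $N\ge\max(n_0,1)$ and
$0<\gamma'<\gamma$,
\begin{equation}\label{eq:moments}
\E Q_N\le CN,\qquad \E\bigl[(N/Q_N)^{\gamma'};\ N<\zeta\bigr]\le C .
\end{equation}
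Taking $\gamma'=\eta$ and summing, we obtain
\begin{equation}\label{eq:occ}
\sum_{n=n_0}^N\E\bigl[(N/Q_n)^\eta;\ n<\zeta\bigr]\le CN .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Lower Envelope}\label{sec:lower}

\subsection{Auxiliary lemmas}

In this section $\nu\ge0$ and $N=2^k$. We put
\[
\Psi_N=2\alpha\ln\frac1{\delta(N)},\qquad
p(q,\psi)=\psi^{1+\wt\nu(q)}e^{-\psi/\wt\alpha(q)} .
\]
Note that $\Psi_N\to\infty$, and that $\Psi_N\le4\alpha\ln k$ because
$\delta(N)\ge k^{-2}$. In the two lemmas below $\psi\le\Psi_N$, and $o(1)$ refers
to $\psi\to\infty$, which forces $N\to\infty$. We write $\e=\e(\sqrt N)$. The
letter $\Lambda$ denotes any quantity of the form $Ce^{C\e\psi}$ with $C\ge1$.

Define $A_\pm$ and $D_\pm$ by
\[
A_\pm=\wt\alpha(N)\pm\e,\qquad A_\pm D_\pm=\wt\beta(N)\pm\e .
\]
Then $D_\pm=1+\wt\nu(N)+O(\e)$, so $\psi^{D_\pm}e^{-\psi/A_\pm}$ is within a factor
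$\Lambda$ of $p(N,\psi)$. For $b>0$ the function
\[
H_b^\pm(t,q)=\Bigl(1+\frac tb\Bigr)^{-D_\pm}\exp\frac{q}{A_\pm(t+b)}
\]
solves $H_t+A_\pm D_\pm H_q+A_\pm qH_{qq}=0$.

\begin{lemma}\label{lem:H}
Let $Ne^{-\psi/(10\alpha)}\le b\le N$, $n_0\le m\le N$ and $G\in\F_m$. Let $\sigma$
be a stopping time such that, on $G$, we have $m\le\sigma\le N\wedge\zeta$ and
$Q_n\le2\psi\,(n+b)$ for $m\le n<\sigma$. Let
$J=\{\Delta_n\le n+b\text{ for all }m\le n<\sigma\}$. Then, uniformly in
$b,m,G,\sigma$,
\begin{align*}
\E[H_b^+(\sigma,Q_\sigma);G]&\le(1+o(1))\,\E[H_b^+(m,Q_m);G]+o(1),\\
\E[H_b^-(\sigma,Q_\sigma);G\cap J]&\ge(1-o(1))\,\E[H_b^-(m,Q_m);G]-o(1).
\end{align*}
\end{lemma}

\begin{proof}
First, for every $q=Q_n\ge q_0$,
\begin{equation}\label{eq:frozen}
|\alpha_n-\wt\alpha(N)|+|\beta_n-\wt\beta(N)|\le\e+C\delta(N)d(q,N).
\end{equation}
For $q\ge\sqrt N$ this follows from \eqref{eq:osc} and \eqref{eq:char}. For
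$q<\sqrt N$ the left side is bounded, while
$\delta(N)d(q,N)\ge k^{-2}N^{\eta/2}\ge1$.

Now work on $G\cap\{m\le n<\sigma\}$. Write $z=n+b$, so that $q\le2\psi z$. Let $H$
be either of $H_b^\pm$, and let $H_n=H(n,Q_n)$. We have $b\ge Nk^{-2/5}$, so
$\psi/b\to0$ and $1/b\le\delta(N)$. Since $|H_t|\le C\psi H/b$, the values
$H(t,q)$, $n\le t\le n+1$, are comparable with $H_n$.

The main term in \eqref{eq:ito} equals
$(\beta_n-A_\pm D_\pm)H_q+(\alpha_n-A_\pm)qH_{qq}$. Both derivatives are positive.
By \eqref{eq:frozen}, this term multiplied by $\pm1$ is therefore at most
$C\delta(N)d(q,N)\psi H_n/z$.

For $|r-q|\le q/40$ we have $H(n+1,r)\le Ce^{\psi/(10\alpha)}H_n$, because
$A_\pm\ge\alpha/2$. Also $|H_{qqq}|\le CH/z^3$, $|H_{tt}(t,q)|\le C\psi^2H_n/z^2$,
and $\PP(\Delta_n>z|\F_n)\le C\delta(q)q^2/z^3$. Hence the bound for the main term,
the remainder $|R_n|$, and $\E_n[H_{n+1};\Delta_n>z]$ are all at most
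\[
C\psi^2e^{\psi/(10\alpha)}\delta(N)d(q,N)H_n/b .
\]
If $q\ge b$, then $d(q,N)\le4\psi N/b$. If $q<b$, then $H_n\le C$ and
$d(q,N)=(N/q)^\eta$. Thus, with
\[
\iota=C\psi^3e^{\psi/(10\alpha)}(N/b)^2\delta(N)\le C\psi^3e^{-\psi/(5\alpha)}=o(1),
\]
where we used $\delta(N)\le e^{-\psi/(2\alpha)}$, we obtain
\begin{align*}
\E_nH^+_{n+1}&\le\Bigl(1+\frac\iota N\Bigr)H_n^++\frac\iota N(N/Q_n)^\eta,\\
\E_n[H^-_{n+1};\Delta_n\le n+b]&\ge\Bigl(1-\frac\iota N\Bigr)H_n^-
-\frac\iota N(N/Q_n)^\eta .
\end{align*}
We take expectations of the stopped sequences and iterate these inequalities at
most $N$ times. The multiplicative factors accumulate to $1+o(1)$. By
\eqref{eq:occ}, the additive terms accumulate to $O(\iota)$.
\end{proof}

\begin{lemma}\label{lem:block}
{\rm a)} For all large $\psi\le\Psi_N$,
\[
\PP(Q_n>\psi n\text{ and }n<\zeta\text{ for some }n\in[N/2,N])
\le\Lambda\,p(N,\psi).
\]
{\rm b)} Let $\psi_n\uparrow\infty$, $n_1\ge n_0$ and
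$\tau=\inf\{n\ge n_1:Q_n>n\psi_n\}$. Suppose that
$\pi_0=\PP(\tau=\zeta=\infty)>0$. Then, for all large $N$ with
$\psi:=\psi_N\le\Psi_N$,
\[
\pi_0\,p(N,\psi)\le\Lambda\,\E[\tau/N;\ \tau\le N].
\]
\end{lemma}

\begin{proof}
Part a). Let $b=N/\psi$ and $h=(1+\psi)^{-D_+}e^{(\psi-2)/A_+}$. For $n\le N$ we
have $H_b^+(n,q)\ge h$ whenever $q>2\psi\,(n+b)$. The same holds whenever
$n\ge N/2$ and $q>\psi n$, since then $\psi n/(n+b)\ge\psi-2$. Let $\sigma$ be the
minimum of $N$, $\zeta$ and the first time at which $H_b^+(n,Q_n)\ge h$.
Lemma~\ref{lem:H} with $m=n_0$ gives $\E H_b^+(\sigma,Q_\sigma)\le C$. So the
probability in question is at most $C/h\le\Lambda p(N,\psi)$.

Part b). Put $b_+=N/\psi$ and $b_-=b_+/\Gamma$, where $\Gamma\ge1$. Write
$H^\pm=H^\pm_{b_\pm}$. For $q\le\psi N$,
\[
\frac{H^+(N,q)}{H^-(N,q)}\ge\frac{(1+\Gamma\psi)^{D_-}}{(1+\psi)^{D_+}}
\exp\Bigl(-\frac\psi{A_-}+\frac{\psi-1}{A_+}\Bigr)
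\ge\frac{\Gamma^{1/2}}{C_0e^{C_0\e\psi}},
\]
where $C_0\ge1$ does not depend on $\Gamma$; we used $D_-\ge1/2$. We choose
$\Gamma=4C_0^2e^{2C_0\e\psi}$, so that
\begin{equation}\label{eq:terminal}
H^+(N,q)\ge2H^-(N,q)\qquad\text{for }q\le\psi N .
\end{equation}
Since $N/b_\pm=e^{o(\psi)}$, both $b_+$ and $b_-$ are allowed in
Lemma~\ref{lem:H}. Let
\[
m=\lfloor b_-/\psi^2\rfloor,\qquad G=\{\tau\wedge\zeta>m\},\qquad
\sigma=\tau\wedge\zeta\wedge N .
\]
Then $m\to\infty$. On $G$ we have $Q_n\le\psi n$ for $m\le n<\sigma$. In
particular $Q_m\le b_-/\psi$, and so $H^\pm(m,Q_m)=1+o(1)$. Define $J$ with $b=b_-$
and put
\[
W=H^-(\sigma,Q_\sigma)\1_J-\tfrac12H^+(\sigma,Q_\sigma).
\]
Lemma~\ref{lem:H} gives
\begin{equation}\label{eq:W}
\E[W;G]\ge\tfrac12\PP(G)-o(1)\ge\tfrac12\pi_0-o(1).
\end{equation}

We now bound $W$ from above on $G$. If $\sigma=N<\tau\wedge\zeta$, then $W\le0$ by
\eqref{eq:terminal}. If $\sigma=\zeta$, then $Q_\sigma<q_0$ and $W\le2$; this case
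has probability at most $\PP(m<\zeta<\infty)=o(1)$.

There remains the case $\sigma=\tau<\zeta$. Outside $J$ we have $W\le0$, and on $J$
we have $Q_\tau\le\psi\tau+\tau+b_-$. With $y=\psi b_-/(\tau+b_-)$ it follows that
\[
W\le CH^-(\tau,\psi\tau)=C(y/\psi)^{D_-}e^{(\psi-y)/A_-}
\le\frac{\Lambda}{p(N,\psi)}\min(1,y^{-3}).
\]
Let $z=\tau/(\psi b_-)=\Gamma\tau/N$. Then $1/y=z+1/\psi$, and $\tau>m$ gives
$z>\psi^{-3}$. Hence
\[
\min(1,y^{-3})\le C\min(1,z^3+z)\le Cz\le\Lambda\,\tau/N .
\]
Substitution of these bounds in \eqref{eq:W} completes the proof.
\end{proof}

\subsection{Proof of (\ref{eq:lil}) and of Theorem~\ref{thm:test}\,b)}

The argument also covers the corresponding statements of Theorem~\ref{thm:crit}.
For $\psi\le\Psi_N$ the factors $\Lambda$ in Lemma~\ref{lem:block} are at most
\[
\Lambda_k=C\exp\bigl(C\e(2^{k/2})\ln k\bigr).
\]
We always have $\Lambda_k=k^{o(1)}$, and $\Lambda_k$ is bounded under
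Assumption~\ref{ass:reg}.

Values $\psi\ge\Psi_N$ cause no difficulty. For them
$\Lambda p(N,\psi)\le e^{-\psi/(2\alpha)}\le\delta(N)$ when $N$ is large. By
Lemma~\ref{lem:block}\,a) applied with $\Psi_N$, the probability estimated there is
also at most $\delta(N)$. These bounds are summable in $k$.

Let $\psi_n\uparrow\infty$. We claim that, a.s.\ on $\{\zeta=\infty\}$,
\begin{align}
\sum_k\Lambda_k\,p(2^k,\psi_{2^{k-1}})<\infty\quad&\Longrightarrow\quad
Q_n\le n\psi_n\text{ eventually},\label{eq:conv}\\
\sum_k\Lambda_k^{-1}p(2^k,\psi_{2^k})=\infty\quad&\Longrightarrow\quad
Q_n>n\psi_n\text{ i.o.}\label{eq:div}
\end{align}
The first implication follows from Lemma~\ref{lem:block}\,a) and the
Borel--Cantelli lemma. If the conclusion of the second fails with positive
probability, then $\pi_0>0$ for some $n_1$. Since
$\sum_k2^{-k}\tau\1\{\tau\le2^k\}\le2$, Lemma~\ref{lem:block}\,b) then shows that
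the series in \eqref{eq:div} converges.

For $\psi_n=c\ln\ln n$ the terms of both series are $k^{-c/\alpha+o(1)}$. Thus
$\limsup Q_n/(n\ln\ln n)=\alpha$, which is \eqref{eq:lil}.

Now let Assumption~\ref{ass:reg} hold. If $\psi_n$ is bounded, the series in
Theorem~\ref{thm:test}\,b) diverges, and the assertion follows from
\eqref{eq:lil}. Let $\psi_n\uparrow\infty$. For large $q$ and $\psi$ the function
$p(q,\psi)$ decreases in $\psi$, and
\[
p(r,\psi)\le Cp(q,\psi)+C\delta(q),\qquad q/4\le r\le4q .
\]
Indeed, if $\delta(q)\psi\le1$, then $p(r,\psi)\asymp p(q,\psi)$ by
\eqref{eq:osc}. Otherwise $p(r,\psi)\le C/\psi\le C\delta(q)$. Consequently
\begin{align*}
p(N,\psi_{N/2})&\le Cp(n,\psi_n)+C\delta(n),&&N/4<n\le N/2,\\
p(n,\psi_n)&\le Cp(N,\psi_N)+C\delta(N),&&N\le n<2N .
\end{align*}
By \eqref{eq:dsum}, convergence of $\sum p(n,\psi_n)/n$ gives the hypothesis of
\eqref{eq:conv}, and its divergence gives that of \eqref{eq:div}. \qed

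%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Upper Envelope and Stability}\label{sec:upper}

\subsection{A comparison theorem}

If $\nu>0$, put $\lambda_0=\wt\nu$ and $\varphi=\delta+\e$. In the setting of
Theorem~\ref{thm:crit}\,a),\,b), put $\lambda_0=\nu^*$ and $\varphi=\delta$. In both
cases
\begin{equation}\label{eq:ratio}
|\beta_n/\alpha_n-1-\lambda_0(q)|\le C\varphi(q).
\end{equation}
In the first case this follows from \eqref{eq:char}. In the second it follows from
\eqref{eq:mom} and $1-v_n(q)\le Cq^{-\theta}\le C\delta(q)$. For a constant $K\ge1$
and $q\ge q_0/2$ define
\[
\lambda_\pm(q)=\frac1{\ln2}\int_{q/2}^q\bigl(\lambda_0(r)\pm K\varphi(r)\bigr)
\frac{dr}r,\qquad
\rho_\pm(q)=\frac1q\exp\Bigl(-\int_{q_0/2}^q\lambda_\pm(r)\frac{dr}r\Bigr).
\]
By \eqref{eq:osc} and the monotonicity of $\e$,
\begin{equation}\label{eq:lam}
(K/2-4)\varphi(q)\le\pm\bigl(\lambda_\pm(q)-\lambda_0(q)\bigr)\le CK\varphi(q/2).
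\end{equation}
In particular $\lambda_\pm(q)\to\nu$.

\begin{lemma}\label{lem:scale}
Let $K$, and then $q_0$, be large enough, and let $F_\pm'=-\rho_\pm$. Then
$F_+(Q_n)$ is a submartingale and $F_-(Q_n)$ is a supermartingale.
\end{lemma}

\begin{proof}
We have $qF_\pm''=(1+\lambda_\pm)\rho_\pm$ and, almost everywhere,
\[
q^2F_\pm'''=\bigl(q\lambda_\pm'-(1+\lambda_\pm)(2+\lambda_\pm)\bigr)\rho_\pm .
\]
Once $K\varphi\le1$ on $[q_0/4,\infty)$, the functions $\lambda_\pm$ and
$q\lambda_\pm'$ are bounded independently of $K$. By \eqref{eq:ito} and
\eqref{eq:ratio},
\[
\E_nF_\pm(Q_{n+1})-F_\pm(q)=\alpha_n\rho_\pm(q)
\bigl(\lambda_\pm(q)-\lambda_0(q)+O(\varphi(q))\bigr),
\]
with the implied constant independent of $K$. It remains to apply \eqref{eq:lam}.
\end{proof}

Let $S_\pm(q)=\int_q^\infty\rho_\pm(r)\,dr$. If $\nu>0$, then
$S_\pm(q)\asymp q\rho_\pm(q)$, and $\lambda_+\le2\lambda_-$ eventually. If $\nu=0$,
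then $\rho_+\asymp\rho_-$ by \eqref{eq:lam} and \eqref{eq:dsum}. In either case,
provided $S_\pm$ are finite,
\begin{equation}\label{eq:half}
\frac{S_-(r)}{S_-(q)}\le C\Bigl(\frac{S_+(r)}{S_+(q)}\Bigr)^{1/2},
\qquad r\ge q\ge q_0 .
\end{equation}

\begin{theorem}\label{thm:comp}
Let $S_\pm$ be finite, let $b_n\uparrow\infty$ be nonrandom, and put
$\Sigma_\pm=\sum_n\rho_\pm(n)/S_\pm(b_n)$. Almost surely on $\{\zeta=\infty\}$:
\begin{enumerate}
\item[a)] if $\Sigma_-<\infty$, then $Q_n\ge b_n$ eventually;
\item[b)] if $\Sigma_+=\infty$, then $Q_n<b_n$ i.o.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S=S_-$ in part a) and $S=S_+$ in part b). For large $j$ define $r_j$ by
$S(r_j)=2^{-j}$, and let $t_j=\min\{n:b_n\ge r_j\}$. Then
$1/S(b_n)\asymp\sum_{j:\,t_j\le n}2^j$. Changing the order of summation and using
Lemma~\ref{lem:rv}, we see that the corresponding series $\Sigma_\pm$ converges if
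and only if
\begin{equation}\label{eq:tj}
\sum_j2^jS(t_j)<\infty .
\end{equation}

Part a). If $Q_n<b_n$ and $t_j\le n<t_{j+1}$, then $S(Q_n)>2^{-j-1}$. By the
maximal inequality, Lemma~\ref{lem:rv} with $\nu<\gamma'<\gamma$, and
\eqref{eq:moments},
\[
\PP\Bigl(t_j<\zeta,\ \sup_{n\ge t_j}S(Q_n)>2^{-j-1}\Bigr)
\le2^{j+1}\E[S(Q_{t_j});\ t_j<\zeta]\le C2^jS(t_j).
\]
The Borel--Cantelli lemma finishes the argument.

Part b). Suppose that the conclusion fails. Then there is $n_1\ge n_0$, with
$b_{n_1}\ge q_0$, such that $\tau=\inf\{n\ge n_1:Q_n<b_n\}$ is infinite with
probability $\pi_0>0$. We shall deduce \eqref{eq:tj}. For $j$ with $t_j\ge n_1$ and
$r_j\ge q_0$ put
\[
\sigma_j=\inf\{n\ge t_j:Q_n<r_j\},\qquad E_j=\{t_j<\tau,\ \sigma_j<\infty\}.
\]
On $\{t_j<\tau\}$ we have $Q_{t_j}\ge r_j$. On this event the submartingale
$S(Q_{n\wedge\sigma_j})$, $n\ge t_j$, is bounded by $S(r_j/2)\le C2^{-j}$. It tends
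to zero if $\sigma_j=\infty$, since then $\zeta=\infty$ and $Q_n\to\infty$.
By \eqref{eq:moments} there is $M$ such that $\PP(Q_{t_j}>Mt_j)\le\pi_0/2$ for all
these $j$. Therefore
\begin{equation}\label{eq:Ej}
\PP(E_j)\ge c2^j\E[S(Q_{t_j});\ t_j<\tau]\ge c\pi_02^jS(Mt_j)\ge c\pi_02^jS(t_j).
\end{equation}

On the other hand, $\tau\le\sigma_j$, because $b_n\ge r_j$ for $n\ge t_j$. On
$\{t_j<\tau<\infty\}$ we have $b_{\tau-1}\ge r_j$ and, by \eqref{eq:jump},
$Q_\tau\ge b_{\tau-1}/2$. The maximal inequality for $S_-(Q_n)$ and
\eqref{eq:half} give, on this event,
\[
\PP(E_j|\F_\tau)\le\frac{S_-(Q_\tau)}{S_-(r_j)}
\le C\frac{S_-(b_{\tau-1})}{S_-(r_j)}\le C\bigl(2^jS(b_{\tau-1})\bigr)^{1/2}.
\]
Only the indices with $2^jS(b_{\tau-1})\le1$ occur here, so the sum of the right
sides over $j$ is bounded by a constant. Hence $\sum_j\PP(E_j)<\infty$, and
\eqref{eq:Ej} yields \eqref{eq:tj}.
\end{proof}

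\subsection{Proof of (\ref{eq:exp}) and of Theorem~\ref{thm:test}\,a)}

Here $\nu>0$. Put $b_n=n/\psi_n$. By Lemma~\ref{lem:rv}, the $n$th term of
$\Sigma_\pm$ is comparable with
\begin{equation}\label{eq:term}
\frac1n\exp\Bigl(-\int_{n/\psi_n}^n\lambda_\pm(r)\frac{dr}r\Bigr).
\end{equation}
For $\psi_n=(\ln n)^c$, $c>0$, this equals $n^{-1}(\ln n)^{-c\nu+o(1)}$, and
Theorem~\ref{thm:comp} gives \eqref{eq:exp}.

Now let Assumption~\ref{ass:reg} hold. We show that $\Sigma_+$, $\Sigma_-$ and
$\sum\psi_n^{-\wt\nu(n)}/n$ converge or diverge together. We have
$\psi_m\le2\psi_n$ for $n\le m\le2n$. So if $\liminf\psi_n<\infty$, all three series
diverge.

Let $\psi_n\to\infty$. If $\delta(n)\psi_n^\eta\le1$, then
$\ln\psi_n\le C\ln\ln n$. By \eqref{eq:osc} and \eqref{eq:lam},
\[
\int_{n/\psi_n}^n|\lambda_\pm(r)-\wt\nu(n)|\frac{dr}r
\le C\delta(n)\psi_n^\eta+C\e(\sqrt n)\ln\psi_n\le C .
\]
For such $n$ the expression \eqref{eq:term} is comparable with
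$\psi_n^{-\wt\nu(n)}/n$. For all other large $n$, both are at most
$\psi_n^{-\nu/2}/n\le\psi_n^{-\eta}/n\le\delta(n)/n$, which is summable. The
assertion now follows from Theorem~\ref{thm:comp}. \qed

\subsection{Completion of the proofs of Theorems~\ref{thm:env} and
\ref{thm:crit}}

Suppose that $S_\pm$ are finite, and start the truncated process at
$Q_0=x_0^{-\mu}$, where $x_0>0$ is small. The maximal inequality gives
$\PP(\zeta<\infty)\le S_-(Q_0)/S_-(q_0)$. Together with \eqref{eq:chi} this yields
\[
\PP(\Omega_+)\ge1-\chi(q_0)-S_-(x_0^{-\mu})/S_-(q_0).
\]
Letting $x_0\to0+$ and then $q_0\to\infty$, we obtain $\PP(\Omega_+)\to1$. With the
same argument for $-x_n$, this completes the proof of Theorem~\ref{thm:env}.

Suppose that $S_\pm\equiv\infty$. By Lemma~\ref{lem:scale},
$\int_{q_0/2}^{Q_n}\rho_+(r)\,dr$ is a non-negative supermartingale, so it is a.s.\
bounded. Hence $\PP(Q_n\to\infty)=0$, and $\PP(\Omega_+)=0$ by
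Lemma~\ref{lem:trunc}.

It remains to identify $S_\pm$ when $L=1/2$. By \eqref{eq:lam}, \eqref{eq:dsum} and
the substitution $r=w^{-\mu}$,
\[
\rho_\pm(q)\asymp\frac1q\exp\Bigl(-\int_{q_0/2}^q\nu^*(r)\frac{dr}r\Bigr)
=-c\,\frac{d}{dq}s(q^{-1/\mu}),
\]
where $s'$ means the integrand in the definition of $s$. Thus $S_\pm$ are finite if
and only if $s$ is finite, which proves Theorem~\ref{thm:crit}\,a). In the finite
case $S_\pm(q)\asymp s(q^{-1/\mu})$ and
$\rho_\pm(n)\asymp s(n^{-1/\mu})-s((n+1)^{-1/\mu})$. Part b) is therefore
Theorem~\ref{thm:comp} with $b_n=u_n^{-\mu}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the Conditions}\label{sec:sharp}

\subsection{Proof of Theorem~\ref{thm:univ}}

Let $T(q)=\E[\xi_1^2;\xi_1^2>q]$. Assumption~\ref{ass:reg} holds with
\begin{equation}\label{eq:true}
\wt\alpha(q)=(1-T(q))\,\alpha,\qquad
\wt\nu(q)=\nu-\frac{2L}\mu\,\frac{T(q)}{1-T(q)} .
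\end{equation}
Under \eqref{eq:feller} it also holds with the constants $\alpha,\nu$. If $L=0$,
then $\wt\nu\equiv\nu$ in \eqref{eq:true}. This proves sufficiency.

Suppose that \eqref{eq:feller} fails. Choose integers $n_j\ge n_{j-1}^2$, $n_j\ge3$,
such that $T(n_j)\ln\ell_j\ge j$, where $\ell_j=\ln n_j$. On the block
$B_j=(n_{j-1},n_j]$ we have
\[
T(n)\ln\ell_j\ge j,\qquad \sum_{n\in B_j}\frac1n\asymp\ell_j .
\]
We construct sequences for which the Gaussian series and the correct series, with
parameters \eqref{eq:true}, behave differently. Only large $j$ matter.

Test b). On $B_j$ let $\psi_n=c_j$, the large root of
$c_j^{1+\nu}e^{-c_j/\alpha}=1/\ell_j$. The Gaussian series diverges, as each block
contributes an amount of order one. Since $c_j\sim\alpha\ln\ell_j$, passing to the
correct series multiplies the terms in $B_j$ by
\[
\exp\Bigl(-\frac{c_j}\alpha\,\frac{T(n)}{1-T(n)}+O(T(n)\ln c_j)\Bigr)\le e^{-j/2}.
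\]
So the correct series converges.

Test a), $L\ne0$. Let $c_j^\nu=j^2\ell_j$ if $L>0$, and $c_j^\nu=\ell_j$ if $L<0$. On
$B_j$ put $\psi_n=\min(c_j,\ c_{j-1}n/n_{j-1})$. Then $\psi_n=c_j$ for
$n_j^{2/3}\le n\le n_j$, and $\psi_n/n\downarrow0$. The indices in $B_j$ with
$\psi_n<c_j$ contribute at most $Cc_{j-1}^{-\nu/2}$ to either series. This is
summable because $\ell_j\ge2\ell_{j-1}$. The other indices contribute to the
Gaussian series an amount of order $j^{-2}$ if $L>0$, and of order one if $L<0$.
Passing to the correct series multiplies these terms by $c_j^{\nu-\wt\nu(n)}$. This
factor is at least $e^{cj}$ if $L>0$, and at most $e^{-cj}$ if $L<0$. In both cases
exactly one of the two series converges. \qed

\subsection{The remaining hypotheses}

\begin{remark}{\bf (The error term in Assumption~\ref{ass:reg} is optimal).}
Let $T(q)\downarrow0$ be any function such that $T(q)\ln\ln q$ is unbounded. Take a
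bounded i.i.d.\ noise, $0\ne L<1/2$ and, near zero,
\[
g^2(u)=a|u|^\mu\bigl(1-T(|u|^{-\mu})\bigr),\qquad f(u)=La|u|^\mu .
\]
The constants $\alpha,\nu$ satisfy the relations of Assumption~\ref{ass:reg} with
error $O(T(q))$. The correct parameters are again \eqref{eq:true}. By the proof just
given, both tests fail if the constants are used.
\end{remark}

\begin{remark}{\bf (Some regularity is unavoidable).}
Under Assumption~\ref{ass:basic} alone, no exact test can be expressed through
integrals of the coefficients. Let $\xi_n=\pm1$, let $f$ and $g$ be as in the
previous remark, and let $x_0>0$ be small. The set of points reachable from $x_0$ is
countable. Replacing $g(u)$ by $\sqrt a\,|u|^{\mu/2}$ outside this set does not
change the solution. Near zero the new coefficients are almost everywhere equal to
pure powers, for which the Gaussian tests hold, yet both Gaussian tests fail for them.
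\end{remark}

\begin{remark}{\bf (Theorem~\ref{thm:crit} is false with $\theta=0$).}
Let $g(u)=u^{\mu/2}$ and $2f(u)/g^2(u)=1-2/\ln(1/u)$ for small $u>0$, so that $s$ is
finite. Let $\xi_n$ be i.i.d., standardized and bounded above, with
$\PP(\xi_1<-t)\sim c\,t^{-2}(\ln t)^{-3/2}$. We show that $\PP(\Omega_+)=0$ for every
$x_0$.

On $\Omega_+$ the inequality $\xi_{n+1}<-2x_n^{-\mu/2}$ holds only finitely often,
since it changes the sign of the solution. By the conditional Borel--Cantelli lemma
and the regular variation of the tail, the same is a.s.\ true of
$\xi_{n+1}^2>\kappa x_n^{-\mu}$. So a.s.\ on $\Omega_+$ the sequence $x_n^{-\mu}$
eventually coincides with a truncated process, which tends to infinity.

However, $1-v_n(q)\asymp(\ln q)^{-1/2}$, while $\delta_0(q)=O((\ln q)^{-3/2})$ for
$\bar\xi=|\xi_1|$. By \eqref{eq:mom} and Taylor's formula,
\[
q\,(\E_n\ln Q_{n+1}-\ln q)=\beta_n-\alpha_n+O(\delta_0(q))
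=-\frac\mu2(1-v_n(q))+O\Bigl(\frac1{\ln q}\Bigr)<0
\]
for large $q$. Thus $\ln Q_n$ is a positive supermartingale and cannot tend to
infinity.
\end{remark}

\end{document}
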